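\documentclass{amsart}
\usepackage{hyperref}

\DeclareMathOperator{\val}{val}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Convergence of the Pascal triangle of words]{A short proof of convergence for the Pascal triangle of words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leroy, Rigo and Stipulanti proved that the normalized blocks of the Pascal triangle of binary words, colored modulo a prime, converge to a compact set built from segments. We give a short proof of their theorem by squeezing both the blocks and the unions of segments between one increasing sequence of finite sets and small neighborhoods of its limit. The argument needs neither Lucas' theorem nor a Cauchy estimate. It applies to every modulus and shows that one of the two maps used to build the limit set can be omitted.
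\end{abstract}

\maketitle

\section{Introduction}

The odd entries in the first $2^n$ rows of Pascal triangle, rescaled by $1/2^n$, approach the Sierpi\'nski gasket for the Hausdorff distance \cite{vonH}. This note is about the analogue of this fact for words, found by Leroy, Rigo and Stipulanti~\cite{LRS}.

All our words are finite words over $\{0,1\}$. We write $|u|$ for the length of $u$ and $\varepsilon$ for the empty word. An \emph{occurrence} of $v$ in $u$ is a set of positions of $u$ whose letters, read from left to right, spell $v$. The \emph{binomial coefficient} $\binom{u}{v}$ counts these occurrences \cite[Chap.~6]{Lot}. For instance,
$$\binom{11010}{10}=5\quad\text{and}\quad\binom{1^n}{1^k}=\binom{n}{k}.$$

\begin{definition}
We set $L:=\{\varepsilon\}\cup 1\{0,1\}^*$ and $L_n:=\{u\in L\mid |u|\le n\}$. The integer written $u$ in base $2$ is denoted by $\val_2(u)$, with $\val_2(\varepsilon)=0$. The \emph{generalized Pascal triangle} has the entry $\binom{u}{v}$ in row $\val_2(u)$ and column $\val_2(v)$, for $u,v\in L$.
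\end{definition}

The odd entries in the first $2^n$ rows and columns of this array form, after rescaling, a subset $U_n$ of the unit square. In \cite{LRS}, a second sequence $(\mathcal{A}_n)_{n\ge0}$ is obtained by applying two linear maps $c$ and $h$ to segments selected by a combinatorial condition $(\star)$. The main theorem of that paper says that $(U_n)_{n\ge0}$ converges to the limit $\mathcal{L}$ of $(\mathcal{A}_n)_{n\ge0}$. An extension to any non-zero residue modulo a prime is sketched in \cite[Section~5]{LRS}.

The original proof has four stages. Explicit segments close to the vertical axis show that $(\mathcal{A}_n)_{n\ge0}$ is a Cauchy sequence, with a second argument for general residues. Lucas' theorem shows that $U_n$ lies close to $\mathcal{L}$. Each point of $\mathcal{L}$ is then approximated by following the images of the segments under $h^j\circ c^i$ through the squares of $U_n$. Finally, this approximation is made uniform. Stipulanti \cite{Sti} extended the theorem to Parry--Bertrand numeration systems, which we do not consider here, again by way of a Cauchy sequence and Lucas' theorem. We know of no other proof.

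Our proof does not compare $U_n$ with $\mathcal{A}_n$. We keep only the corners of those squares of $U_n$ that satisfy $(\star)$. These finite sets $E_n$ \emph{increase} with $n$, so they converge to the closure $K$ of their union. We show that
$$E_n\subset U_n\subset [K]_{2^{1-n}}\quad\text{and}\quad E_n\subset\mathcal{A}_n\subset K,$$
where $[K]_\epsilon$ is the $\epsilon$-neighborhood of $K$. This gives at once the existence of both limits and their equality. The transformed segments never have to be located: it is enough that $K$ be stable under $c$ and $h\circ c$, and the latter is checked by appending one letter to one word. The modulus may be any integer $m\ge2$.

\begin{remark}
Several ingredients come from earlier work, although we prove everything we use. The sets $U_n$ and $\mathcal{A}_n$, the condition $(\star)$ and Lemma~\ref{lem:star}(a) are from \cite{LRS}. So is the idea, used in Lemma~\ref{lem:star}(b), of reaching $(\star)$ by appending a long run of one letter followed by the other letter. The suffix in \cite{LRS} is $0^{p^k}1$. Ours is $1^N0$ with $N=m\cdot|u|!$, which avoids Lucas' theorem and also covers the empty word. Identity~\eqref{eq:run} appears, for runs of zeroes, in \cite[Section~2]{Sti}. Lemma~\ref{lem:squeeze} is a standard consequence of compactness.
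\end{remark}

Section~\ref{sec:2} contains the only computation with binomial coefficients. The sets and the condition $(\star)$ are presented in Section~\ref{sec:3}, and the theorem is proved in Section~\ref{sec:4}. In Section~\ref{sec:5}, we deduce that $\mathcal{L}$ can be described without $h$.

\section{Basic facts on binomial coefficients}\label{sec:2}

From now on, we fix an integer $m\ge2$ and a residue $r\in\{1,\ldots,m-1\}$. All congruences are modulo $m$. The case of odd coefficients is $m=2$, $r=1$.

Let $u,v$ be words and $a,b$ be letters. Sorting the occurrences of $vb$ in $ua$ according to whether they use the last position gives Pascal's rule
\begin{equation}\label{eq:pascal}
\binom{ua}{vb}=\binom{u}{vb}+\delta_{a,b}\binom{u}{v},
\end{equation}
where $\delta_{a,b}$ is the Kronecker symbol.

\begin{lemma}\label{lem:run}
Let $u,v$ be words and $N:=m\cdot|u|!$. Then $\binom{u1^N}{v1^N}\equiv\binom{u}{v}$.
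\end{lemma}

\begin{proof}
An occurrence of $v1^N$ in $u1^N$ that omits exactly $k$ of the last $N$ positions consists of the other $N-k$ of them and an occurrence of $v1^k$ in $u$. Hence
\begin{equation}\label{eq:run}
\binom{u1^N}{v1^N}=\sum_{k=0}^{N}\binom{N}{k}\binom{u}{v1^k}.
\end{equation}
The terms with $k>|u|$ vanish. For $1\le k\le|u|$, the number $N/k$ is an integer multiple of $m$, and so is $\binom{N}{k}=\frac{N}{k}\binom{N-1}{k-1}$. This leaves the term $k=0$.
\end{proof}

\section{Geometric setting}\label{sec:3}

\subsection{Definition of the sequence $(U_n)_{n\ge0}$}
To a pair of words we attach the point $P(u,v):=(\val_2(v),\val_2(u))$. For a word $w$, we put $0.w:=2^{-|w|}\val_2(w)$. These numbers form a dense subset of $[0,1]$, and
\begin{equation}\label{eq:append}
2^{-|w|}P(uw,vw)=P(u,v)+(0.w,0.w).
\end{equation}

\begin{definition}
With $Q:=[0,1]^2$, we set, for $n\ge0$,
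$$U_n:=\bigcup\left\{2^{-n}\bigl(P(u,v)+Q\bigr)\;\middle|\; u,v\in L_n,\ \binom{u}{v}\equiv r\right\}\subset Q.$$
\end{definition}

\subsection{The $(\star)$ condition}

\begin{definition}
A pair $(u,v)\in L\times L$ other than $(\varepsilon,\varepsilon)$ \emph{satisfies $(\star)$} if
$$\binom{u}{v}\equiv r\quad\text{and}\quad\binom{u}{v0}=\binom{u}{v1}=0.$$
\end{definition}

For such a pair we have $1\le|v|\le|u|$: the word $v$ occurs in $u$ because $r\not\equiv0$, and $v=\varepsilon$ would force $u=\varepsilon$. One such pair is $(1^r0,10)$.

\begin{lemma}\label{lem:star}
Let $u,v\in L$.
\begin{itemize}
\item[(a)] If $(u,v)$ satisfies $(\star)$, then $(uw,vw)$ satisfies $(\star)$ for every word $w$.
\item[(b)] If $\binom{u}{v}\equiv r$, then $(uw,vw)$ satisfies $(\star)$ for some word $w$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s,t\in L$ be non-empty and let $a$ be a letter such that $\binom{s}{t}\equiv r$ and $\binom{s}{ta}=0$. Then $(sa,ta)$ satisfies $(\star)$. Indeed, $\binom{sa}{ta}=\binom{s}{t}$ by \eqref{eq:pascal}, and an occurrence of $ta0$ or $ta1$ in $sa$ would contain an occurrence of $ta$ in $s$.

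This observation gives (a) by induction on $|w|$. For (b), apply it to $s=u1^N$, $t=v1^N$ and $a=0$, where $N=m\cdot|u|!$. Both words start with $1$, and $\binom{s}{t}\equiv r$ by Lemma~\ref{lem:run}. An occurrence of $t0$ in $s$ would have to end inside $u$, which is impossible since $|t0|>N\ge|u|$. Thus $w=1^N0$ is suitable.
\end{proof}

\begin{example}
Take $m=2$ and $r=1$. The pair $(111,1)$ has coefficient $3$ but does not satisfy $(\star)$. Here $N=12$, and the pair $(1^{15}0,1^{13}0)$, whose coefficient is $105$, does satisfy $(\star)$.
\end{example}

\subsection{Definition of the sequences $(\mathcal{A}_n)_{n\ge0}$ and $(E_n)_{n\ge0}$}
We first recall the construction of \cite{LRS}.

\begin{definition}
For $(u,v)$ satisfying $(\star)$, let $S_{u,v}$ be the segment
$$S_{u,v}:=\left\{2^{-|u|}\bigl(P(u,v)+(x,x)\bigr)\;\middle|\; 0\le x\le1\right\}\subset Q,$$
and let $\mathcal{A}_0$ be the closure of the union of all these segments. With $c(x,y):=(x/2,y/2)$ and $h(x,y):=(x,2y)$, we obtain compact sets
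$$\mathcal{A}_n:=\bigcup_{0\le j\le i\le n}h^j(c^i(\mathcal{A}_0)).$$
\end{definition}

The following sets serve as a link between $U_n$ and $\mathcal{A}_n$.

\begin{definition}
We set
$$E_n:=\left\{2^{-n}P(u,v)\mid (u,v)\text{ satisfies }(\star),\ |u|\le n\right\}\quad\text{and}\quad K:=\overline{\bigcup_{n\ge0}E_n}.$$
\end{definition}

Since $P(u0,v0)=2P(u,v)$, Lemma~\ref{lem:star}(a) gives
\begin{equation}\label{eq:increasing}
E_n\subset E_{n+1}\quad\text{for all }n\ge0.
\end{equation}
Each $E_n$ lies in $Q$, and the pair $(1^r0,10)$ shows that $E_n\neq\emptyset$ for $n>r$. Thus $K$ is compact and non-empty.

\section{Convergence of $(U_n)_{n\ge0}$ and $(\mathcal{A}_n)_{n\ge0}$ to $K$}\label{sec:4}

Let $d$ be the Euclidean distance and, for $X\subset\mathbb{R}^2$, let $[X]_\epsilon$ be the open set of points $z$ with $d(z,X)<\epsilon$. Compact sets $X_n$ converge to $K$ for the Hausdorff distance if, for every $\epsilon>0$, we have $X_n\subset[K]_\epsilon$ and $K\subset[X_n]_\epsilon$ for all large $n$. (Finitely many $X_n$ may be empty, as happens for $U_0$ when $r\neq1$.) The second inclusion is automatic for sets containing $E_n$.

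\begin{lemma}\label{lem:squeeze}
For every $\epsilon>0$, we have $K\subset[E_n]_\epsilon$ for all large $n$.
\end{lemma}

\begin{proof}
The open sets $[E_n]_\epsilon$ cover the compact set $K$, and they increase by \eqref{eq:increasing}.
\end{proof}

\begin{lemma}\label{lem:U}
For all $n\ge0$, we have $E_n\subset U_n\subset[K]_{2^{1-n}}$.
\end{lemma}

\begin{proof}
Each point of $E_n$ is a corner of a square of $U_n$. Now let $2^{-n}(P(u,v)+Q)$ be any square of $U_n$, and take $w$ as in Lemma~\ref{lem:star}(b). By \eqref{eq:append}, this square contains the point
$$2^{-n-|w|}P(uw,vw)\in E_{n+|w|}\subset K.$$
Since its diameter is less than $2^{1-n}$, it lies in $[K]_{2^{1-n}}$.
\end{proof}

\begin{lemma}\label{lem:A}
For all $n\ge0$, we have $E_n\subset\bigcup_{i=0}^{n}c^i(\mathcal{A}_0)\subset\mathcal{A}_n\subset K$.
\end{lemma}

\begin{proof}
A point $2^{-n}P(u,v)$ of $E_n$ is the image under $c^{n-|u|}$ of an endpoint of $S_{u,v}$. This is the first inclusion, and the second holds by definition. For the third, let $g:=h\circ c$, so that $g(x,y)=(x/2,y)$. As $h^j\circ c^i=g^j\circ c^{i-j}$ for $j\le i$, it suffices to show that $K$ contains $\mathcal{A}_0$, $c(K)$ and $g(K)$. Since $K$ is closed and $c,g$ are continuous, we only need $K$ to contain every $S_{u,v}$, every $c(E_n)$ and every $g(E_n)$.

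If $(u,v)$ satisfies $(\star)$, the points $2^{-|uw|}P(uw,vw)$, where $w$ ranges over all words, belong to $K$ by Lemma~\ref{lem:star}(a). They are dense in $S_{u,v}$ by \eqref{eq:append}, so $S_{u,v}\subset K$. Next, $c(E_n)\subset E_{n+1}\subset K$ by the definition of $E_n$.

Finally, let $z=2^{-n}P(u,v)\in E_n$, and let $a\in\{0,1\}$ differ from the last letter of $v$. Then $\binom{ua}{v}=\binom{u}{v}\equiv r$ by \eqref{eq:pascal}, so $U_{n+1}$ contains the point
$$2^{-n-1}P(ua,v)=g(z)+(0,2^{-n-1}a).$$
By Lemma~\ref{lem:U}, we get $d(g(z),K)<2^{-n-1}+2^{-n}$. This holds for every $n$ such that $z\in E_n$, hence for all large $n$ by \eqref{eq:increasing}. Therefore $g(z)\in K$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $m\ge2$ and $r\in\{1,\ldots,m-1\}$. The sequence $(\mathcal{A}_n)_{n\ge0}$ has a limit $\mathcal{L}$ for the Hausdorff distance, and $(U_n)_{n\ge0}$ converges to $\mathcal{L}$ as well. Moreover, $\mathcal{L}=K$.
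\end{theorem}

\begin{proof}
Let $(X_n)_{n\ge0}$ be either sequence and let $\epsilon>0$. For all large $n$, Lemmas~\ref{lem:U} and~\ref{lem:A} give $E_n\subset X_n\subset[K]_\epsilon$, and Lemma~\ref{lem:squeeze} then gives $K\subset[X_n]_\epsilon$.
\end{proof}

For $m=2$ and $r=1$, this is the main theorem of \cite{LRS}, together with the existence of $\mathcal{L}$. For $m$ prime, it is the extension sketched in \cite[Section~5]{LRS}.

\section{Description of $\mathcal{L}$ without the map $h$}\label{sec:5}

The first inclusion of Lemma~\ref{lem:A} does not involve $h$. It follows that the segments of slope $2,4,8,\ldots$ produced by this map add nothing to the limit set.

\begin{corollary}
We have $\mathcal{L}=\{(0,0)\}\cup\bigcup_{i\ge0}c^i(\mathcal{A}_0)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:A}, the set $\bigcup_{i\ge0}c^i(\mathcal{A}_0)$ contains every $E_n$ and lies in $K$, so its closure is $K=\mathcal{L}$. Each $c^i(\mathcal{A}_0)$ is a non-empty compact subset of $2^{-i}Q$, so this closure is obtained by adding the origin.
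\end{proof}

\end{document}
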